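\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage[sort]{cite}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[A virial proof of blowup in indirect chemotaxis]{A short virial proof
of finite-time blowup in fully parabolic chemotaxis with indirect signal
production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B44; 35K51; 35Q92; 92C17}
\keywords{chemotaxis; indirect signal production; finite-time blowup; virial identity}

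\begin{abstract}
We study radial solutions of the Neumann problem for
\begin{equation*}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),\\
v_t=\Delta v-v+w,\\
w_t=\Delta w-w+u
\end{cases}
\end{equation*}
in a ball of $\mathbb R^n$, $n\geq5$. Mao, Liu and Li [arXiv:2503.12439]
showed that sufficiently negative initial energy forces blowup in finite time.
We give a short proof of their theorem. It combines the energy identity with
one virial identity and a weighted $L^2$ bound for $w$ that follows from mass
control. No pointwise estimate, Gagliardo--Nirenberg inequality, cut-off
function or ODE comparison is needed. The proof also gives an energy threshold
that is quadratic in the size of the data, measured in weaker norms, and a
bound on the blowup time that tends to zero as the energy tends to $-\infty$.
\end{abstract}

\maketitle

\section{Introduction}

We revisit finite-time blowup for the chemotaxis system
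\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
v_t=\Delta v-v+w, & x\in\Omega,\ t>0,\\
w_t=\Delta w-w+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w)(\cdot,0)=(u_0,v_0,w_0), & x\in\Omega,
\end{cases}
\end{equation}
in a ball $\Omega=B_R\subset\mathbb R^n$ centred at the origin, under the
assumption that
\begin{equation}\label{data}
\begin{cases}
u_0\in C^0(\overline\Omega)\text{ and }v_0,w_0\in C^2(\overline\Omega)
\text{ are nonnegative and radially symmetric},\\
\partial_\nu v_0=\partial_\nu w_0=0\text{ on }\partial\Omega.
\end{cases}
\end{equation}
A population of density $u$ moves up the gradient of a signal $v$, which it
produces only through an intermediate $w$. Mechanisms of this kind appear in
models of beetle attacks \cite{Strohm2013} and of populations with several
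phenotypes \cite{Macfarlane2022}.

\subsection*{Blowup via moments \& via energy}
For parabolic-elliptic versions of the Keller--Segel model \cite{Keller1970},
blowup can be detected from the accumulated mass \cite{Jaeger1992} or from a
moment of $u$ \cite{Nagai1995}. When the signal equation is parabolic, the
moment identity no longer closes. Cie\'slak and Lauren\c{c}ot
\cite{Cieslak2010} overcame this for a one-dimensional quasilinear system by
using a virial identity together with the Lyapunov functional.

In higher dimensions the usual route is different. Comparison with the
energies of steady states yields unbounded solutions
\cite{Horstmann2001,Winkler2010}. To show that blowup occurs in finite time,
Winkler \cite{Winkler2013} bounded the negative energy of radial solutions by
a sublinear power of the dissipation rate. His proof uses pointwise bounds for
the signal outside a small ball, a Poho\v{z}aev-type estimate inside it, and a
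choice of the radius in terms of the dissipation. For recent developments, see
\cite{Cao2024,Lin2026}.

\subsection*{Indirect signal production}
Write $L:=1-\Delta$. Fujie and Senba \cite{Fujie2017} found that \eqref{sys}
has the Lyapunov functional
\begin{equation}\label{F}
\cF(u,v,w):=\int_\Omega u\ln u-\int_\Omega uv
+\frac12\int_\Omega|w-Lv|^2+\frac12\int_\Omega|Lv|^2 .
\end{equation}
They proved boundedness for $n\leq3$ and identified the critical mass
$64\pi^2$ for $n=4$ \cite{Fujie2017,Fujie2019}. Finite-time blowup was first
obtained for variants in which one equation is elliptic
\cite{Tao2024,MaoLi2024}.

For \eqref{sys} itself and $n\geq5$, blowup from low-energy data is due to
Mao, Liu and Li \cite[Theorem~1.1]{MLL2025}. They developed a time-integrated
form of Winkler's scheme, which leads to a superlinear differential
inequality. The same authors have since treated $n=4$ \cite{MLL2026}, using a
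logarithmic energy--dissipation inequality based on a sharp entropy estimate
and on bounds for $L^2v-u$ in a norm of negative order. For $n\geq5$ we know
of no proof other than the one in \cite{MLL2025}.

\subsection*{Main idea and results}
We return to the moment method. With $r=|x|$, consider
\begin{equation}\label{V}
\cV(t):=\int_\Omega w\,(v+\nabla\Phi\cdot\nabla v)-\int_\Omega u\,\Phi,
\qquad \Phi:=r^2-\frac{2r^n}{nR^{n-2}} .
\end{equation}
The derivative of $\cV$ can be computed exactly, and no boundary term occurs.
It consists of $\int_\Omega uv$, a term that is nonnegative for $n\geq5$, a
term bounded by the mass, and a remainder. By Hardy's inequality the remainder
is at most a multiple of
\[
\|rw\|_{L^2(\Omega)}\big(\|v\|_{W^{1,2}(\Omega)}+\|v_t\|_{W^{1,2}(\Omega)}\big).
\]
The factor $r$ makes this a lower-order term. Indeed, $\int_\Omega r^2w^2$
lies between $\int_\Omega w^2$, which the energy identity bounds in terms of
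$\int_\Omega uv$, and $\int_\Omega r^nw^2$, whose time integral is bounded by
the masses alone. One integration against $(T-t)^n$ then gives the following
result.

\begin{theorem}\label{thm:main}
Let $\Omega=B_R\subset\mathbb R^n$ with $n\geq5$ and $R>0$. There is
$C_*=C_*(n,R)>0$ with the following property. Let $(u_0,v_0,w_0)$ satisfy
\eqref{data}, and put
\[
\cF_0:=\cF(u_0,v_0,w_0),\qquad
N:=1+\|u_0\|_{L^1(\Omega)}+\|v_0\|_{W^{1,2}(\Omega)}+\|w_0\|_{L^2(\Omega)} .
\]
If $\cF_0<-C_*N^2$, then the classical solution of \eqref{sys} blows up at a
time
\begin{equation}\label{lifespan}
T_{\max}\leq\left(\frac{C_*N^2}{|\cF_0|}\right)^{\frac1{n+1}}<1 .
\end{equation}
In particular, given $\tilde m>0$ and $A>0$, all data satisfying \eqref{data},
\[
\|u_0\|_{L^1(\Omega)}<\tilde m,\quad
\|w_0\|_{W^{1,2}(\Omega)}+\|v_0\|_{W^{2,2}(\Omega)}<A
\quad\text{and}\quad \cF_0<-C_*(1+\tilde m+A)^2
\]
lead to blowup before time $1$.
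\end{theorem}

The last assertion is \cite[Theorem~1.1]{MLL2025}, with
$K(\tilde m,A)=C_*(1+\tilde m+A)^2$ and $T(\tilde m,A)=1$. Applying it to the
concentrating data constructed in \cite[Theorem~1.2]{MLL2025} gives blowup at
every positive mass.

\begin{theorem}\label{thm:dense}
Let $\Omega$ be as above and let $(u_0,v_0,w_0)$ satisfy \eqref{data}. For
small $\eta>0$ there are data $(u_\eta,v_\eta,w_0)$ satisfying \eqref{data}
such that, as $\eta\searrow0$,
\[
u_\eta\to u_0\ \text{ in }L^p(\Omega)\text{ for all }p\in\Big[1,\frac{2n}{n+4}\Big),
\qquad v_\eta\to v_0\ \text{ in }W^{2,2}(\Omega),
\]
while $\cF(u_\eta,v_\eta,w_0)\to-\infty$ and $T_{\max}(u_\eta,v_\eta,w_0)\to0$.
If $u_0\not\equiv0$, one can arrange that $\int_\Omega u_\eta=\int_\Omega u_0$.
\end{theorem}

\begin{remark}
The power $N^2$ in the threshold cannot be lowered, since the constant steady
states $(c,c,c)$ have energy $|\Omega|(c\ln c-c^2/2)$. The proof in
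\cite{MLL2025} gives a threshold of order at least $(1+\tilde m+A)^{2(n+4)}$
and a time bound larger than $1$.
\end{remark}

\begin{remark}
Several ingredients have precedents. The multipliers $v$ and
$\nabla\Phi\cdot\nabla v$ are both present in \cite{MLL2025}, following
\cite{Winkler2010,Winkler2013,Cao2024}. In fact, the two radial integrations
performed there amount to testing with a multiple of $r(1-(r/\rho)^{n-2})v_r$
on $B_\rho$, and our multiplier is the case $\rho=R$. The moment of $u$ is
used as in \cite{Nagai1995}, and coupling a virial identity to the energy is
in the spirit of \cite{Cieslak2010}. Merle \cite{Merle1996} likewise corrected
a virial quantity by a momentum of the second field in the Zakharov system.
The weight $(T-t)^n$ comes from the test function method \cite{Mitidieri2001}.
Lemma~\ref{le:weighted} is a radial relative of the $L^2$ duality estimates
for systems with mass control \cite{Pierre2010}, written in the mass variable
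of \cite{Jaeger1992}.

The simplification has three sources. First, we keep $w$ as an unknown and
move all derivatives onto the multiplier, so that Hardy's inequality handles
every error term. This removes the cut-offs, the variable radius, and the
Gagliardo--Nirenberg and elliptic estimates. Second, Lemma~\ref{le:weighted}
replaces the $L^p$--$L^q$ semigroup estimates and the pointwise bounds for
$w$, $v$ and $\nabla v$. Third, the time weight replaces the nonlinear
integral inequality and the ODE comparison.
\end{remark}

Section~\ref{sec:prelim} contains the energy inequality and the weighted bound
for $w$, and Section~\ref{sec:virial} the virial inequality. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:blowup} and Theorem~\ref{thm:dense}
in Section~\ref{sec:data}. Only the local theory of \eqref{sys} is quoted
without proof.

\section{Preliminaries. Energy inequality and a weighted estimate}
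\label{sec:prelim}

Throughout, $n\geq5$, $\Omega=B_R$, and $\omega_n$ is the area of the unit
sphere in $\mathbb R^n$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$
and set $\|f\|_{H^1}^2:=\|f\|^2+\|\nabla f\|^2$. If
$f\in C^2(\overline\Omega)$ and $\partial_\nu f=0$, then
\begin{equation}\label{H1}
\|Lf\|^2=\|f\|^2+2\|\nabla f\|^2+\|\Delta f\|^2\geq\|f\|_{H^1}^2 .
\end{equation}
Local solvability is known from \cite[Section~4]{Fujie2017}.

\begin{proposition}\label{prop:local}
Assume \eqref{data}. Then \eqref{sys} has a unique classical solution on a
maximal interval $[0,T_{\max})$, where $T_{\max}\in(0,\infty]$. Its components
are nonnegative and radially symmetric, and they belong to
$C^0(\overline\Omega\times[0,T_{\max}))\cap
C^{2,1}(\overline\Omega\times(0,T_{\max}))$. If $T_{\max}<\infty$, then
$\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$ as $t\nearrow T_{\max}$.
\end{proposition}

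We fix such a solution and write $\cF(t)$ for its energy. Since $\cF_0\geq0$
when $u_0\equiv0$, we may assume $u_0\not\equiv0$ until the end of
Section~\ref{sec:blowup}. By parabolic regularity and the strong maximum
principle, the solution is smooth and $u>0$ in
$\overline\Omega\times(0,T_{\max})$.

Both $\cF$ and $\cV$ are continuous at $t=0$. To see this, regard $L$ as the
self-adjoint Neumann operator in $L^2(\Omega)$ and write
\[
v(t)=e^{-tL}v_0+te^{-tL}w_0+\int_0^t(t-s)e^{-(t-s)L}u(s)\dd s .
\]
The data $v_0,w_0$ lie in the domain of $L$, and $tLe^{-tL}$ has norm at most
$1$. Hence $\|Lv(t)-Lv_0\|\to0$ as $t\searrow0$, which suffices by \eqref{H1}.

The first lemma is a consequence of the energy identity
\cite[Proposition~6.1]{Fujie2017}, whose derivation we include.

\begin{lemma}\label{le:energy}
For all $t\in(0,T_{\max})$,
\begin{equation}\label{energy}
\int_\Omega uv\geq-\cF_0-\frac{|\Omega|}{e}
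+\frac16\big(\|w\|^2+\|v\|_{H^1}^2\big)+2\int_0^t\|v_t\|_{H^1}^2\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Test the first equation of \eqref{sys} with $\ln u-v$, and test
$u=v_{tt}+2Lv_t+L^2v$ with $v_t$. As $v_t$ and $Lv=w-v_t$ satisfy the Neumann
condition, we obtain
\begin{align*}
\ddt\int_\Omega(u\ln u-uv)&=-\int_\Omega u|\nabla(\ln u-v)|^2-\int_\Omega uv_t,\\
\frac12\ddt\big(\|v_t\|^2+\|Lv\|^2\big)&=-2\|v_t\|_{H^1}^2+\int_\Omega uv_t .
\end{align*}
Thus $\cF(t)+2\int_0^t\|v_t\|_{H^1}^2\dd s\leq\cF_0$. It remains to use
$u\ln u\geq-1/e$ and
\[
\|w\|^2+\|v\|_{H^1}^2\leq\|v_t+Lv\|^2+\|Lv\|^2\leq3\big(\|v_t\|^2+\|Lv\|^2\big).
\qedhere
\]
\end{proof}

Integration of \eqref{sys} over $\Omega$ gives $\int_\Omega u=\int_\Omega u_0$
and $\ddt\int_\Omega w=\int_\Omega u_0-\int_\Omega w$. Therefore
\begin{equation}\label{mass}
\int_\Omega u\leq M\quad\text{and}\quad\int_\Omega w\leq M,
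\qquad\text{where }M:=\max\Big\{\int_\Omega u_0,\int_\Omega w_0\Big\}.
\end{equation}
For radial solutions these bounds already control $w^2$ away from the origin.

\begin{lemma}\label{le:weighted}
If $0<T<\min\{1,T_{\max}\}$, then
\begin{equation}\label{weighted}
\omega_n\int_0^T\!\!\int_\Omega r^nw^2\dd x\dd t\leq(n+R^2)M^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $W(r,t):=\int_{\Omega\setminus B_r}w(x,t)\dd x$. Then $0\leq W\leq M$,
$W(R,t)=0$ and $W_r=-\omega_nr^{n-1}w$. Integrating the third equation of
\eqref{sys} over $\Omega\setminus B_r$ gives
\[
W_t\leq-\omega_nr^{n-1}w_r+M .
\]
Multiply by $rW$ and integrate by parts over $(0,R)$. Since $r^nW$ vanishes at
both endpoints,
\begin{align*}
\frac12\ddt\int_0^RrW^2\dd r
&\leq\omega_n\int_0^R(r^nW)_r\,w\dd r+\frac{R^2M^2}2\\
&=n\int_\Omega Ww\dd x-\omega_n\int_\Omega r^nw^2\dd x+\frac{R^2M^2}2 .
\end{align*}
Here $\int_\Omega Ww\leq M^2$ and $0\leq\frac12\int_0^RrW^2\dd r\leq R^2M^2/4$.
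Integration over $(0,T)$ yields \eqref{weighted}.
\end{proof}

\section{Construction of a virial inequality}\label{sec:virial}

In this section we complement \eqref{energy} with an upper bound for
$\int_\Omega uv$ in terms of the functional $\cV$ from \eqref{V}.

\begin{proposition}\label{prop:virial}
There is $C_1=C_1(n,R)>0$ such that
\begin{equation}\label{Vbound}
-R^2M-C_1\|rw\|\,\|v\|_{H^1}\leq\cV\leq C_1\|rw\|\,\|v\|_{H^1}
\quad\text{for all }t\in[0,T_{\max})
\end{equation}
and
\begin{equation}\label{virial}
\int_\Omega uv\leq\cV'+2nM+C_1\|rw\|\big(\|v\|_{H^1}+\|v_t\|_{H^1}\big)
\quad\text{for all }t\in(0,T_{\max}).
\end{equation}
\end{proposition}

\subsection{An identity for \texorpdfstring{$\cV'$}{V'}}
Put $\sigma:=(r/R)^{n-2}\in[0,1]$ and $\psi:=\Phi_r$. Then $0\leq\Phi\leq R^2$
and
\begin{equation}\label{weights}
\psi=2r(1-\sigma),\qquad \psi'=2-2(n-1)\sigma,\qquad
\Delta\Phi=2n-4(n-1)\sigma .
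\end{equation}
In particular, $\psi(R)=0$.

\begin{lemma}\label{le:identity}
Let $h:=\psi'v+(1+\psi')v_t+\psi v_{rt}$. For all $t\in(0,T_{\max})$,
\begin{equation}\label{identity}
\cV'=\int_\Omega uv+\int_\Omega\big(n-5+2(n-1)\sigma\big)w^2
-\int_\Omega u\Delta\Phi+2\int_\Omega wh .
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi:=v+\psi v_r=v+2(1-\sigma)\,x\cdot\nabla v$ is of class
$C^2$ in $\overline\Omega\times(0,T_{\max})$. It satisfies
$\partial_\nu\varphi=0$, because $\psi$ and $v_r$ both vanish at $r=R$.
Testing the third equation of \eqref{sys} with $\varphi$ and the first with
$\Phi$ therefore gives
\[
\ddt\int_\Omega w\varphi=\int_\Omega u\varphi+\int_\Omega w(\varphi_t-L\varphi),
\qquad
\ddt\int_\Omega u\Phi=\int_\Omega u\Delta\Phi+\int_\Omega u\psi v_r .
\]
On subtracting, $\int_\Omega u\psi v_r$ cancels:
\begin{equation}\label{step1}
\cV'=\int_\Omega uv-\int_\Omega u\Delta\Phi+\int_\Omega w(\varphi_t-L\varphi).
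\end{equation}
On radial functions $\Delta=\partial_r^2+\frac{n-1}r\partial_r$, so
\[
\Delta(\psi v_r)=\psi(\Delta v)_r+2\psi'\Delta v
+\Big(\psi''-\frac{n-1}r\psi'+\frac{n-1}{r^2}\psi\Big)v_r .
\]
With $r^k$ in place of $\psi$, the bracket equals $(k-1)(k-n+1)r^{k-2}$. It
thus vanishes for our $\psi$, which is a linear combination of $r$ and
$r^{n-1}$. The second equation of \eqref{sys} gives $v_t-Lv=2v_t-w$ and
$\Delta v=v_t+v-w$. Hence
\begin{align*}
\varphi_t-L\varphi&=(2v_t-w)+\psi\,(2v_t-w)_r+2\psi'(v_t+v-w)\\
&=2h-(1+2\psi')w-\psi w_r .
\end{align*}
Since $\psi(R)=0$, we have
$-\int_\Omega\psi ww_r=\frac12\int_\Omega w^2\Delta\Phi$, and so
\[
\int_\Omega w(\varphi_t-L\varphi)
=2\int_\Omega wh+\int_\Omega\Big(\frac12\Delta\Phi-1-2\psi'\Big)w^2 .
\]
By \eqref{weights}, the last bracket is $n-5+2(n-1)\sigma$. Insert this into
\eqref{step1}.
\end{proof}

\subsection{Estimate of the remainder}
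We use Hardy's inequality in the following form.

\begin{lemma}\label{le:hardy}
There is $C_0=C_0(n,R)>0$ such that
\[
\int_\Omega w\big(|f|+r|\nabla f|\big)\leq C_0\|rw\|\,\|f\|_{H^1}
\quad\text{for all }f\in C^1(\overline\Omega)\text{ and }t\in[0,T_{\max}).
\]
\end{lemma}

\begin{proof}
The left-hand side is at most $\|rw\|(\|f/r\|+\|\nabla f\|)$. The field
$(r^{-2}-R^{-2})x$ vanishes on $\partial\Omega$, has length at most $1/r$, and
has divergence $(n-2)r^{-2}-nR^{-2}$. Integrating this divergence against
$f^2$ gives
\[
(n-2)\|f/r\|^2\leq nR^{-2}\|f\|^2+2\|f/r\|\,\|\nabla f\| .
\]
Hence $(n-3)\|f/r\|^2\leq nR^{-2}\|f\|^2+\|\nabla f\|^2$, and the claim
follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:virial}]
By \eqref{weights},
\[
|v+\psi v_r|\leq2\big(|v|+r|\nabla v|\big)
\quad\text{and}\quad
|h|\leq2n\big(|v|+|v_t|+r|\nabla v_t|\big).
\]
Take $C_1:=4nC_0$. Then \eqref{Vbound} follows from Lemma~\ref{le:hardy} and
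$0\leq\int_\Omega u\Phi\leq R^2M$. In \eqref{identity}, the coefficient of
$w^2$ is nonnegative because $n\geq5$, and $\int_\Omega u\Delta\Phi\leq2nM$.
Lemma~\ref{le:hardy} with $f=v$ and $f=v_t$ now gives \eqref{virial}.
\end{proof}

\section{Finite-time blowup for low-energy data}\label{sec:blowup}

We now compare the lower and upper bounds for $\int_\Omega uv$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $E:=-\cF_0-|\Omega|/e-2nM$. By \eqref{energy} and \eqref{virial},
\begin{equation}\label{combined}
E+\frac16\big(\|w\|^2+\|v\|_{H^1}^2\big)+2\int_0^t\|v_t\|_{H^1}^2\dd s
\leq\cV'+C_1\|rw\|\big(\|v\|_{H^1}+\|v_t\|_{H^1}\big).
\end{equation}
Fix $0<T<\min\{1,T_{\max}\}$ and write $\tau:=T-t$. Multiply \eqref{combined}
by $\tau^n$ and integrate over $(0,T)$; all terms are integrable by
\eqref{energy} and \eqref{identity}. On the left we use Fubini's theorem. On
the right we use
$\int_0^T\tau^n\cV'\dd t=-T^n\cV(0)+n\int_0^T\tau^{n-1}\cV\dd t$, the upper
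bound in \eqref{Vbound}, and $\tau\leq1$. The result is
\begin{equation}\label{integrated}
\begin{aligned}
&\frac{ET^{n+1}}{n+1}
+\int_0^T\Big(\frac{\tau^n}6\|w\|^2+\frac{\tau^n}6\|v\|_{H^1}^2
+\frac{2\tau^{n+1}}{n+1}\|v_t\|_{H^1}^2\Big)\dd t\\
&\qquad\leq|\cV(0)|
+C_1\int_0^T\|rw\|\Big((n+1)\tau^{n-1}\|v\|_{H^1}+\tau^n\|v_t\|_{H^1}\Big)\dd t .
\end{aligned}
\end{equation}
By Young's inequality,
\begin{align*}
(n+1)C_1\tau^{n-1}\|rw\|\,\|v\|_{H^1}
&\leq\frac{\tau^n}6\|v\|_{H^1}^2+\frac32(n+1)^2C_1^2\,\tau^{n-2}\|rw\|^2,\\
C_1\tau^n\|rw\|\,\|v_t\|_{H^1}
&\leq\frac{2\tau^{n+1}}{n+1}\|v_t\|_{H^1}^2+\frac{n+1}8C_1^2\,\tau^{n-1}\|rw\|^2 .
\end{align*}
With $\Lambda:=4(n+1)C_1$, the two terms containing $\|rw\|^2$ add up to at
most
\[
\frac16\int_\Omega\tau^{n-2}(\Lambda r)^2w^2
\leq\frac{\tau^n}6\|w\|^2+\frac{\Lambda^n}6\int_\Omega r^nw^2 ,
\]
because $a^{n-2}b^2\leq a^n+b^n$ for $a,b\geq0$. The whole integral on the
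left of \eqref{integrated} therefore cancels, leaving
\[
\frac{ET^{n+1}}{n+1}\leq|\cV(0)|+\frac{\Lambda^n}6\int_0^T\!\!\int_\Omega r^nw^2\dd x\dd t .
\]
By \eqref{Vbound} and Lemma~\ref{le:weighted}, the right-hand side is at most
\[
R^2M+C_1R\,\|w_0\|\,\|v_0\|_{H^1}+\frac{\Lambda^n(n+R^2)}{6\omega_n}M^2 .
\]
Since $M\leq(1+|\Omega|^{1/2})N$, $N\geq1$ and $T<1$, there is
$C_*=C_*(n,R)>0$ such that
\begin{equation}\label{final}
-\cF_0\,T^{n+1}\leq C_*N^2\quad\text{whenever }0<T<\min\{1,T_{\max}\}.
\end{equation}

Suppose now that $\cF_0<-C_*N^2$. Letting $T\nearrow\min\{1,T_{\max}\}$ in
\eqref{final} gives
\[
\min\{1,T_{\max}\}^{n+1}\leq C_*N^2/|\cF_0|<1 .
\]
This proves \eqref{lifespan}, and $\|u(\cdot,t)\|_{L^\infty(\Omega)}\to\infty$
as $t\nearrow T_{\max}$ by Proposition~\ref{prop:local}. The last assertion of
the theorem follows because its hypotheses imply $N\leq1+\tilde m+A$.
\end{proof}

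\section{Existence of low-energy data}\label{sec:data}

For completeness we recall the construction of \cite[Section~5]{MLL2025},
adding a normalization of the mass.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix a radial $\chi\in C_0^\infty(B_1)$ with $0\leq\chi\not\equiv0$. For
$0<\eta<\min\{1/2,R\}$, let $\lambda:=\ln(1/\eta)$ and
\[
\tilde u_\eta:=u_0+\lambda^2\eta^{-\frac n2-2}\chi(\cdot/\eta),\qquad
v_\eta:=v_0+\lambda^{-1}\eta^{2-\frac n2}\chi(\cdot/\eta).
\]
For $1\leq p<2n/(n+4)$, a change of variables shows that, as $\eta\searrow0$,
\begin{align*}
\|\tilde u_\eta-u_0\|_{L^p(\Omega)}
&=\lambda^2\eta^{\frac np-\frac{n+4}2}\|\chi\|_{L^p(B_1)}\to0,\\
\|v_\eta-v_0\|_{W^{2,2}(\Omega)}&\leq\lambda^{-1}\|\chi\|_{W^{2,2}(B_1)}\to0 .
\end{align*}
Set $u_\eta:=c_\eta\tilde u_\eta$, where
$c_\eta:=\int_\Omega u_0/\int_\Omega\tilde u_\eta$ if $u_0\not\equiv0$ and
$c_\eta:=1$ otherwise. Then $c_\eta\to1$. Hence $(u_\eta,v_\eta,w_0)$
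satisfies \eqref{data} and has the stated mass and convergence properties.

As $n\geq5$, the admissible range of $p$ contains some $p>1$, so
$\int_\Omega u_\eta\ln u_\eta$ stays bounded. So do the last two integrals in
\eqref{F} and the quantity $N$. On the other hand,
\[
\int_\Omega u_\eta v_\eta\geq c_\eta\lambda\,\|\chi\|_{L^2(B_1)}^2\to\infty .
\]
Thus $\cF(u_\eta,v_\eta,w_0)\to-\infty$, and \eqref{lifespan} gives
$T_{\max}(u_\eta,v_\eta,w_0)\to0$.
\end{proof}

\end{document}
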